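\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\torus}{\mathbf{T}}
\newcommand{\basin}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[One trapping region and a Lyapunov function]{Real Dynamics of a Family of Plane Birational Maps: One Trapping Region and a Cubic Lyapunov Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{intro}
This note concerns the action on the real plane of the birational maps
\begin{equation}
\label{family}
f=f_a:(x,y)\mapsto\left(y\,\frac{x+a}{x-1},\ x+a-1\right),\qquad a>1,
\end{equation}
which come from the work of Abarenkova, Angl\`es d'Auriac, Boukraa, Hassani and Maillard \cite{A1,A2}. We regard $\R^2$ as part of the torus $\torus=(\R\cup\{\infty\})^2$, and call its points \emph{finite}. Let $\basin^+$ be the open set of points of $\torus$ having a neighborhood on which all forward iterates of $f$ are defined and converge uniformly to $(\infty,\infty)$. Define $\basin^-$ in the same way using $f^{-1}$, and let $K$ be the set of points whose full orbits are defined and bounded in $\R^2$.

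For $a<0$, $a\neq-1$, Bedford and Diller \cite{BD1} modeled the dynamics on the golden mean subshift. They turned to $a>1$ in \cite{BD2}, and our purpose is to give short, self-contained proofs of the two main theorems of that paper. The first locates the orbits that do not escape.

\begin{thm}
\label{main1}
Let $a>1$. Then $K=\R^2-(\basin^+\cup\basin^-)$, and $K$ is a compact subset of $[-a,1]\times[-1,a]$.
\end{thm}

The set $K$ always contains the fixed point $p_{fix}=(\frac{1-a}2,\frac{a-1}2)$. Computer experiments \cite{A2} suggested that the real entropy vanishes at $a=3$, although $f_3$ is not integrable. The second theorem of \cite{BD2} confirms this in a strong form.

\begin{thm}
\label{main2}
Let $a=3$. Then $K=\{p_{fix}\}$. The stable set of $p_{fix}$ is made up of three analytic curves, which meet transversely at $p_{fix}$ and are otherwise pairwise disjoint in $\R^2$. The same holds for the unstable set.
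\end{thm}

As in \cite{BD2}, the curves end at $p_{fix}$, and they are continued through infinity and through points whose orbits are undefined. Theorem \ref{curves} gives the precise description.

Both proofs are organized around one cubic polynomial $V$. For every $a>1$, the part of $\{V\geq0\}$ outside the square is a trapping region, and its mirror image traps backward orbits. For $a=3$, the difference $V\circ f-V$ is a perfect square. In the coordinates of \eqref{family}, $V$ is then a multiple of $(x+1)(y-1)(x+y)$. We have not seen this identity in the literature. It gives $K=\{p_{fix}\}$ in a few lines, without any local analysis, and it also keeps the three curves apart.

Several ingredients have earlier sources. Our trapping region is essentially the union of six pieces that Bedford and Diller treat separately, by intersection theory and adapted coordinates ($T_0^+$, $A$, $S_1,\dots,S_4$ in \cite{BD2}). Our three sectors play the role of their unstable wedges, and we use reversibility as they do. Section \ref{local} is an instance of the stable manifold theorems of McGehee \cite{McG} and Hakim \cite{Hak}. We prove it directly, following McGehee's pattern of a cone estimate for uniqueness and a complex sector for analyticity. No result of these papers is assumed.

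\section{Background}
\label{background}
Put $c=\frac{a-1}{a+1}\in(0,1)$, and introduce coordinates $(p,q)$ by
$$
y=\tfrac{a+1}2\,(p+c),\qquad x=\tfrac{a+1}2\,(q-c).
$$
Then $p_{fix}$ is the origin, the square in Theorem \ref{main1} is $S=[-1,1]^2$, and
\begin{equation}
\label{map}
f(p,q)=(q,r),\qquad r=c+\lambda(q)(p+c),\qquad \lambda(q)=\frac{q+1}{q-1}.
\end{equation}
We use these coordinates from now on, and write orbits as $f^n(z)=(u_n,u_{n+1})$.

The map $f$ is analytic on $\torus$ except at the two points of indeterminacy $(-c,1)$ and $(\infty,-1)$. It sends infinite points to infinite points, and finite points with $q\neq1$ to finite points. It maps the complement of the lines $\{q=\pm1\}$ diffeomorphically onto the complement of $\{p=\pm1\}$. Apart from the points of indeterminacy, the two lines are collapsed:
\begin{equation}
\label{collapse}
\{q=1\}\mapsto(1,\infty),\qquad \{q=-1\}\mapsto(-1,c)\mapsto(c,1+2c).
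\end{equation}

The relation $(r-c)(q-1)=(p+c)(q+1)$ is unchanged by $(p,q,r)\mapsto(-r,-q,-p)$. Hence
$$
f^{-1}=\sigma\circ f\circ\sigma,\qquad \sigma(p,q):=(-q,-p),
$$
and $\sigma$ exchanges $\basin^+$ and $\basin^-$. Finally, we set
$$
V(p,q):=pq(p+q),
$$
and note that $V\circ\sigma=-V$.

\section{The trapping region}
\label{trapping}
For $0\leq q<\infty$, let
$$
J(q):=\{w:w>1\}\cup\{\infty\}\cup\{w:w<-1,\ w\leq-q\}.
$$
Our trapping region is $T:=A\cup A'$, where
$$
A:=\{(p,q):0\leq q<\infty,\ p\in J(q)\},\qquad A':=\{(p,q):(q,p)\in A\}.
$$
It contains no point of indeterminacy and misses the line $\{q=-1\}$. The set $\{V\geq0\}$ is the union of the sectors $\{p,q\geq0\}$, $\{0\leq p\leq-q\}$ and $\{0\leq q\leq-p\}$. Therefore
\begin{equation}
\label{cover}
T\cap\R^2=\{V\geq0\}-S,\qquad\text{and so}\qquad \R^2\subset S\cup T\cup\sigma(T).
\end{equation}

\begin{lem}
\label{step}
Write $f(p,q)=(q,r)$.
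\begin{enumerate}
\item If $(p,q)\in A$, then $(q,r)\in A'$ and $|r|\geq|p|+2(1-c)\min(q,c)$.
\item If $(p,q)\in A'$, then $(q,r)$ is interior to $A$ in $\torus$, and $r>c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $p=\infty$ or $q=1$, then $r=\infty$ and both claims hold. Otherwise \eqref{map} gives
$$
-r=p+\frac{2q(p+c)}{1-q},\qquad r=p+\frac{2(p+cq)}{q-1}.
$$
Suppose $q<1$. Since $p+c$ has the sign of $p$ and $|p+c|>1-c$, the first formula gives $|r|\geq|p|+2(1-c)q$. In particular $|r|>1>q$, so $r\in J(q)$. Suppose $q>1$. The second formula gives $r>p+2c$ when $p>1$, and $r<p-2(1-c)$ when $p\leq-q$. In both cases $r\in J(q)$ and the estimate holds.

(2) Here $0\leq p<\infty$ and $0<\lambda(q)<\infty$, so $c<r<\infty$. This suffices if $q>1$ or $q=\infty$. If $q<-1$, then $p+c<|q|+1$, and so
$$
r=c+\frac{|q|-1}{|q|+1}\,(p+c)<c+|q|-1<|q|.\qedhere
$$
\end{proof}

\begin{thm}
\label{trap}
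We have $f(T)\subset T$, and $f^n\to(\infty,\infty)$ uniformly on $T$. Moreover, $T\subset\basin^+$.
\end{thm}

\begin{proof}
By Lemma \ref{step}, $T$ is forward invariant, and it is enough to prove uniform convergence for orbits starting in $A$. For $n\geq1$ the lemma gives
$$
u_{2n+1}>c,\qquad |u_{2n+2}|\geq|u_{2n}|+2c(1-c).
$$
Thus $u_{2n}\to\infty$ and $\lambda_n:=\lambda(u_{2n})\to1$, uniformly. Now $\lambda_n>0$ and $u_{2n+1}\geq c+\lambda_nu_{2n-1}$. So for $n>k$,
$$
u_{2n+1}\geq c\,(1+\lambda_n+\lambda_n\lambda_{n-1}+\dots+\lambda_n\cdots\lambda_{n-k+1}).
$$
For each fixed $k$ the right side tends uniformly to $(k+1)c$. Hence $u_{2n+1}\to\infty$ uniformly too. It follows that the interior of $A$ lies in $\basin^+$, and every point of $T$ reaches this interior within two steps.
\end{proof}

\section{Bounded orbits}
\label{bounded}
The points $(1,\infty)$ and $(c,1+2c)$ belong to $T$. So \eqref{collapse} and Theorem \ref{trap} show that $(-1,c)\in\basin^+$, and that
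\begin{equation}
\label{lines}
\text{every finite point of $\{q=\pm1\}$ other than $(-c,1)$ lies in $\basin^+$.}
\end{equation}
The remaining point $(-c,1)=\sigma(-1,c)$ lies in $\basin^-$.

\begin{proof}[Proof of Theorem \ref{main1}]
The set $X:=\R^2-(\basin^+\cup\basin^-)$ is closed and $\sigma$-invariant. By \eqref{cover} and Theorem \ref{trap} it lies in $S$, so it is compact. We have just seen that it misses $\{q=\pm1\}$. Thus if $z\in X$, then $f(z)$ is finite and $f$ is a local diffeomorphism at $z$. It follows that $f(z)$, like $z$, lies in neither basin. So $f(X)\subset X$, and applying $\sigma$ gives $f^{-1}(X)\subset X$. Hence $X\subset K$. The inclusion $K\subset X$ is clear.
\end{proof}

\section{The fixed point when $a=3$}
\label{local}
For the rest of the paper $a=3$, so that $c=\frac12$. The relation between $p$, $q$ and $r$ becomes
\begin{equation}
\label{relation}
p+q+r=q(r-p).
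\end{equation}
In particular, $Df(0)$ is the map $(p,q)\mapsto(q,-p-q)$, which has order three. Subtracting two consecutive instances of \eqref{relation} gives
$$
u_3-u_0=u_2(u_3-u_1)-u_1(u_2-u_0).
$$
We insert the first order approximations $(u_0,\dots,u_4)\approx(p,q,-p-q,p,q)$ on the right side of this equation and of the one for $u_4-u_1$. The result is
$$
f^3(p,q)=(p,q)+\bigl(2q(p+q)-p^2,\ 2p(p+q)-q^2\bigr)+O_3,
$$
where $O_3$ denotes terms of order at least three. In the coordinates $s=p+q$, $t=p-q$, the map $g:=f^{-3}:(s,t)\mapsto(s',t')$ is therefore
\begin{equation}
\label{germ}
s'=s-\tfrac32s^2+\tfrac12t^2+O_3,\qquad t'=t+3st+O_3.
\end{equation}
Fix a small $\delta\in(0,1)$. Let $\alpha$ be the set of points whose forward $g$-orbits stay in the triangle $\{|t|<s<\delta\}$ and converge to $0$. Clearly $g(\alpha)\subset\alpha$.

\begin{prop}
\label{arc}
The set $\alpha$ is the graph $t=\varphi(s)$ of a real analytic function on $(0,\delta)$, and $|\varphi(s)|\leq s^{3/2}$.
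\end{prop}

\begin{proof}
We show first that $\alpha$ has at most one point over each $s$. Take two points of the triangle with midpoint $(s,t)$ and difference $(\xi,\eta)$. Both have norm $O(s)$, so by \eqref{germ} the difference of their images is
$$
(\xi',\eta')=\bigl((1-3s)\xi+t\eta,\ 3t\xi+(1+3s)\eta\bigr)+O\bigl(s^2(|\xi|+|\eta|)\bigr).
$$
If $2|\xi|\leq|\eta|$, then since $|t|<s<\delta$,
$$
2|\xi'|\leq\bigl(1-s+O(s^2)\bigr)|\eta|\leq|\eta|\leq\bigl(1+\tfrac32s-O(s^2)\bigr)|\eta|\leq|\eta'|.
$$
So for two points of $\alpha$ with $\xi=0$, the quantity $|\eta|$ never decreases under iteration. As both orbits tend to $0$, the points coincide.

To construct $\varphi$, we complexify. Let
\begin{align*}
D&:=\{s\in\C-\{0\}:\re(1/s)>1/\delta+|\im(1/s)|\},\\
\Sigma&:=\{(s,t)\in D\times\C:|t|\leq|s|^{3/2}\}.
\end{align*}
Then $D\cap\R=(0,\delta)$, and on $D$ we have $|s|<\delta$ and $\re s>|s|/\sqrt2$. On $\Sigma$, \eqref{germ} gives
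$$
1/s'=1/s+\tfrac32+O(|s|),\qquad t'=(1+3s)t+O(|s|^3).
$$
Since $\delta$ is small, it follows that on $\Sigma$
\begin{gather}
\label{base}
s'\in D,\qquad |s'|<|s|,\qquad \re(1/s')>\re(1/s)+1;\\
\label{fiber}
|t'-t|<|t|<|t'|\quad\text{whenever } |t|=|s|^{3/2}.
\end{gather}

Put $\varphi_0=0$, and suppose that $\varphi_n$ is holomorphic on $D$ with graph in $\Sigma$. Fix $s\in D$. On the circle $|t|=|s|^{3/2}$ we have $|\varphi_n(s')|<|t|<|t'|$. By this, \eqref{fiber} and Rouch\'e's theorem, the three functions $t$, $t'$ and $t'-\varphi_n(s')$ of the variable $t$ have equally many zeros inside the circle. So the last has exactly one, which we call $\varphi_{n+1}(s)$. This zero is simple, so $\varphi_{n+1}$ is holomorphic. By uniqueness and induction, $\varphi_{n+1}$ is real on $(0,\delta)$.

By construction $g$ maps the graph of $\varphi_{n+1}$ into that of $\varphi_n$. Thus the graph of $\varphi_n$ stays in $\Sigma$ for $n$ iterations. By Montel's theorem, a subsequence of $(\varphi_n)$ converges to a holomorphic function $\varphi$ on $D$. Its graph stays in $\Sigma$ forever, because the inequality $|t|\leq|s|^{3/2}$ passes to the limit and the condition $s\in D$ is propagated by \eqref{base}. These orbits tend to $0$, again by \eqref{base}. Hence the graph of $\varphi$ over $(0,\delta)$ lies in $\alpha$, and by the first paragraph it is all of $\alpha$.
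\end{proof}

\section{Global dynamics when $a=3$}
\label{global}
The rest of the argument depends on the following identity.

\begin{lem}
\label{lyapunov}
At every finite point with $q\neq1$,
$$
V\circ f-V=(p+q+r)^2=(qr-pq)^2.
$$
If $z\neq0$ and $z$, $f(z)$, $f^2(z)$ are finite, then $V(f^2(z))>V(z)$.
\end{lem}

\begin{proof}
We have
$$
qr(q+r)-pq(p+q)=q(r-p)\,(p+q+r),
$$
and the two factors on the right are equal by \eqref{relation}. If $V(f^2(z))=V(z)$, then $u_0+u_1+u_2=0=u_1+u_2+u_3$ and $u_0u_1=u_1u_2=u_2u_3$. So $u_3=u_0$, and the three products of two of $u_0,u_1,u_2$ have a common value $k$. Then $u_0^2=-u_0(u_1+u_2)=-2k$, and likewise $u_1^2=u_2^2=-2k$. Three real numbers with equal squares and sum zero must vanish, so $z=0$.
\end{proof}

\begin{cor}
\label{point}
$K=\{0\}$.
\end{cor}

\begin{proof}
The set $K$ is compact and invariant. By Lemma \ref{lyapunov}, the maximum of $V$ on $K$ is attained only at $0$, so $V<0$ on $K-\{0\}$. But $\sigma$ preserves $K-\{0\}$ and changes the sign of $V$.
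\end{proof}

The components of $\{V>0\}$ are the three sectors
$$
\Delta_0:=\{p,q>0\},\qquad \Delta_1:=\{0<p<-q\},\qquad \Delta_2:=\{0<q<-p\},
$$
which we index modulo $3$. Note that $\Delta_0=\{|t|<s\}$, and that $\alpha\subset\Delta_0\cap S$.

\begin{lem}
\label{sectors}
We have $f(\Delta_j\cap\{q<1\})\subset\Delta_{j+1}$ and $f(\Delta_j\cap\{q\geq1\})\subset T$. Hence $f^n$ is defined on $\alpha$ for all $n\geq0$, and $f^n(\alpha)\subset\Delta_n\cup T$.
\end{lem}

\begin{proof}
On the convex set $\Delta_j\cap\{q<1\}$, the map $f$ is finite and continuous, and $V\circ f\geq V>0$. So the image lies in a single sector. This sector is $\Delta_{j+1}$, because $Df(0)\Delta_j=\Delta_{j+1}$. Points of $\Delta_j$ with $q>1$ already lie in $T$. Those with $q=1$ map to $(1,\infty)\in T$, since $V<0$ at the point of indeterminacy $(-\frac12,1)$. The last assertion follows by induction, as $f(T)\subset T$.
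\end{proof}

For $j=0,1,2$, set
$$
\Gamma_j:=\bigcup_{n\geq0}f^{3n+j}(\alpha)\subset\torus.
$$
Each $f^k(\alpha)$ is an analytically parametrized arc. Since $g(\alpha)$ is an initial subarc of $\alpha$, the arc $f^{k+3}(\alpha)$ prolongs $f^k(\alpha)$. So $\Gamma_j$ is an analytic curve issuing from $0$. By Proposition \ref{arc}, its tangent there is $Df(0)^j(1,1)$. These three vectors, $(1,1)$, $(1,-2)$ and $(-2,1)$, are pairwise transverse.

Let $W^u$ be the set of finite points whose backward orbits are defined and converge to $0$. Let
$$
E:=\{f^k(-1,\tfrac12):k\geq0\}=\{(\tfrac{3k-2}2,\tfrac{3k+1}2):k\geq0\}.
$$
The backward orbit of each point of this discrete set ends at $(-1,\frac12)$, where $f^{-1}$ is indeterminate.

\begin{thm}
\label{curves}
The curves $\Gamma_0,\Gamma_1,\Gamma_2$ are pairwise disjoint in $\R^2$, and
$$
W^u-\{0\}=\bigl((\Gamma_0\cup\Gamma_1\cup\Gamma_2)\cap\R^2\bigr)-E.
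$$
\end{thm}

\begin{proof}
Let $z\in W^u-\{0\}$ and $z_n=f^{-n}(z)$. No $z_n$ lies in $\basin^-$ or is indeterminate for $f^{-1}$. By induction and the mirror image of \eqref{lines}, every $z_n$ is finite and avoids $\{p=\pm1\}$, so that $f(z_{n+1})=z_n$. By Lemma \ref{lyapunov}, the sequence $V(z_n)$ decreases to $0$ and $V(z_n)>V(z_{n+2})\geq0$. So each $z_n$ lies in one of the sectors, and by Lemma \ref{sectors} the $z_n$ eventually visit the sectors cyclically. If $N$ is large and $z_N\in\Delta_0$, then $z_N\in\alpha$ by the definition of $\alpha$. Thus $z\in f^N(\alpha)$, and clearly $z\notin E$.

Conversely, suppose that $w\in\alpha$ and that $z=f^n(w)$ is finite and not in $E$. By \eqref{collapse}, the points $w,\dots,f^{n-1}(w)$ avoid $\{q=\pm1\}$. Hence $f^{-n}(z)=w$ and $z\in W^u-\{0\}$.

Finally, suppose that $f^m(w)=f^n(\tilde w)\in\R^2$, where $w,\tilde w\in\alpha$ and $m\not\equiv n \pmod 3$. Choose such a coincidence with $m+n$ minimal. Since $\alpha\subset\Delta_0-T$, Lemma \ref{sectors} shows that neither $m$ nor $n$ is zero. By minimality, $f^{m-1}(w)$ and $f^{n-1}(\tilde w)$ are distinct points with the same finite image. So both lie on $\{q=-1\}$. This line misses $T$, $\Delta_0$ and $\Delta_2$. Lemma \ref{sectors} now gives $m-1\equiv n-1\equiv1\pmod 3$, a contradiction.
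\end{proof}

The involution $\sigma$ carries the unstable set of $0$ onto the stable set. So Corollary \ref{point} and Theorem \ref{curves} complete the proof of Theorem \ref{main2}.

\end{document}
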